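# Closest Fair Clustering: An Approximation Scheme, Its Limits, and a 4/3-Approximation for Any Number of Colors

Claude

*Autonomous unpublished manuscript*

## Abstract

In the closest fair clustering problem, we are given a clustering of $n$ vertices colored with $k$ colors. We must make every cluster reproduce the global color proportions while changing the status of as few vertex pairs as possible. Chatterjee's thesis obtains an approximation factor of $17$ for two colors in ratio $p:1$ and of $O(k^{3.81})$ in general. It asks whether the dependence on $k$ can be removed.

We first give a randomized polynomial-time $4/3$-approximation for any number of colors in any proportions. We then determine when the factor can be brought arbitrarily close to $1$. We give a deterministic $(1+\varepsilon)$-approximation running in time $2^{2^{O_\varepsilon(k)}}n^{O(1)}$, which is polynomial whenever $k=o(\log\log n)$. We prove that the problem is APX-hard when $k$ is unbounded. Under the Exponential Time Hypothesis, both the doubly exponential dependence on $k$ and the threshold $\log\log n$ are optimal. The algorithms also improve the known guarantees for fair correlation clustering and fair consensus clustering.

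## 1 Introduction

Clusterings often feed into decisions about people, such as which recommendations they see or which services they are offered. A clustering computed from similarities alone may represent protected groups very unevenly. Following Chierichetti, Kumar, Lattanzi and Vassilvitskii [CKLV17], one can require each cluster to have the same composition as the whole population.

When a good but unfair clustering is already available, it is natural to repair it with as little change as possible. This is the *closest fair clustering* problem, introduced in [CCDNN25] and developed in [CCDN26] and in Chatterjee's thesis [Cha26]. It is the central problem of the clustering part of that thesis, whose guarantees for fair correlation clustering and fair consensus clustering are derived from it. In this paper we study how well it can be approximated.

### 1.1 Our Contribution

Let $V$ be a set of $n$ vertices, partitioned into $k$ nonempty color classes. For $S\subseteq V$, let $\nu(S)=(\nu_1(S),\dots,\nu_k(S))$ count the vertices of each color in $S$. A *clustering* is a partition of $V$. The distance $\mathrm{dist}(\mathcal C,\mathcal F)$ is the number of unordered vertex pairs that share a cluster in exactly one of $\mathcal C$ and $\mathcal F$.

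**Definition 1.1.** A clustering $\mathcal F$ is *fair* if $\nu(F)$ is proportional to $\nu(V)$ for every $F\in\mathcal F$. Given a clustering $\mathcal C$, let $\mathrm{OPT}$ be its minimum distance to a fair clustering. A fair clustering $\mathcal F$ is *$\alpha$-close* to $\mathcal C$ if $\mathrm{dist}(\mathcal C,\mathcal F)\le\alpha\cdot\mathrm{OPT}$.

**Contributions for arbitrarily many colors.** The known factors are $17$ for two colors in ratio $p:1$, $33$ for two colors in any ratio, $O(k^{1.6}\log^{2.81}k)$ for $k$ classes of equal size, and $O(k^{3.81})$ in general [CCDNN25, CCDN26, Cha26]. Our first result improves all of them and answers Question 7.1 of [Cha26].

**Theorem 1.** *For any number of colors in any proportions, a $4/3$-close fair clustering can be computed in polynomial time with probability at least $1-2^{-n}$. A $2$-close fair clustering can be computed in deterministic polynomial time.*

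**Contributions for few colors.** Next, we give an approximation scheme. None was known even for two colors in ratio $2:1$.

**Theorem 2.** *For every $\varepsilon\in(0,1/2]$ and any color proportions, a $(1+\varepsilon)$-close fair clustering can be computed deterministically in time*
$$2^{2^{O(k\varepsilon^{-3}\log(1/\varepsilon))}}\cdot n^{O(1)}.$$
*For fixed $\varepsilon$, this is polynomial whenever $k=o(\log\log n)$.*

The problem is NP-hard for two colors [Cha26, Theorem 5], and $\mathrm{OPT}$ is an integer below $n^2$. Hence the dependence on $1/\varepsilon$ cannot be polynomial unless P = NP.

**Hardness of approximation.** One would like a scheme that is polynomial for every $k$. We show that this is impossible. Recall the Exponential Time Hypothesis (ETH) [IP01], which implies that 3SAT on $n_0$ variables has no $2^{o(n_0)}$-time algorithm.

**Theorem 3.** *There is a constant $\varepsilon_0>0$ for which the following hold, even when all color classes have the same size.*

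1. *Computing a $(1+\varepsilon_0)$-close fair clustering is NP-hard, already for $k=O(\log n)$.*
2. *Under ETH, it cannot be done in time $2^{2^{o(k)}}n^{O(1)}$.*
3. *Under ETH, there is a constant $K$ such that it cannot be done in polynomial time for $k\le K\log\log n$.*

Thus, under ETH, polynomial-time approximation schemes cease to exist at $k=\Theta(\log\log n)$. We do not determine the best constant factor for unbounded $k$. Our running times are polynomials of high degree, whereas the earlier algorithms run in near-linear time.

**Corollaries for fair correlation and fair consensus clustering.** For any number of colors, we obtain factors $4.57$ for unweighted fair correlation clustering and $10/3$ for fair consensus clustering. For fixed $k$, these improve to $3.78$ and $3+\varepsilon$.

### 1.2 Related Works

Chakraborty, Chatterjee, Das, Nguyen and Nobahari [CCDNN25] solve the case of two equal color classes exactly, and prove NP-hardness for two unequal classes. Chakraborty, Chatterjee, Das and Nguyen [CCDN26] prove NP-hardness for three or more equal classes. These reductions start from 3-Partition and give no constant gap. The multicolor algorithms of [CCDN26, Cha26] balance the colors in $\log k$ rounds and lose a constant factor in each round.

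Fair correlation clustering was introduced by Ahmadian et al. [AEKM20] and Ahmadi et al. [AGSS20], with factors depending on $k$ and on the proportions. Casel, Friedrich, Schirneck and Wietheger [CFSW23] study it on forests. They use the fact that, once cluster sizes are fixed, the cost depends only on the number of similar pairs that are separated. Section 2 exploits the same phenomenon.

We borrow several standard tools. Formula (3) below is the usual expression for the Mirkin distance [Mir96]. The approximation scheme uses shifting [HM85] and configurations of rounded items [FL81]. The hardness proof adapts the "actual" and "dummy" items of the reduction from 3-Dimensional Matching to 4-Partition in [GJ79], with codewords in place of numbers.

### 1.3 Technical Overview

Call a nonempty intersection of an input cluster and an output cluster a *piece*. The distance depends only on the sizes of the output clusters and on the squared sizes of the pieces. Moreover, a partial solution that respects the color capacities can always be completed. We may therefore ignore a piece $X$ of an optimal solution at an additive price of $|X|^2$. All colors are handled at once, so no loss accumulates over rounds.

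For Theorem 1, we view the pieces as edges of a bipartite graph on the input and output clusters. At a price of $\mathrm{OPT}/3$, we break this graph into small components with at most two input clusters each. The best solution of this shape is found by an exact matching algorithm.

For Theorem 2, we distinguish three kinds of pieces. Tiny pieces are cheap to ignore. A piece that almost fills both of its clusters may cost almost nothing, so it cannot be rounded, but it interacts only with tiny pieces and can be optimized exactly. Every other piece costs a constant fraction of its squared size, which pays for rounding it.

For Theorem 3, we encode the elements of a matching instance by sets of $O(\log n)$ colors. Any incompatible grouping then has to break up a constant fraction of an input cluster.

### 1.4 Organization

Section 2 shows how to complete partial solutions. Sections 3, 4 and 5 prove Theorems 1, 2 and 3. Section 6 gives the corollaries, and Section 7 lists open problems.

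## 2 Completing a Partial Fair Clustering

Write $\nu(V)=N\mathbf p$, where the entries of $\mathbf p=(p_1,\dots,p_k)$ are integers with greatest common divisor $1$. Put $P=\sum_i p_i$, so that $n=NP$. Every cluster $F$ of a fair clustering satisfies $\nu(F)=h(F)\,\mathbf p$ for a positive integer $h(F)$, its *height*. The heights sum to $N$. Inequalities between vectors are coordinatewise.

Fix the input $\mathcal C$. For a clustering $\mathcal F$, a *piece* is a nonempty set $X=C\cap F$ with $C\in\mathcal C$ and $F\in\mathcal F$. Two distinct pieces are *adjacent* if they lie in a common cluster of $\mathcal C$ or of $\mathcal F$. A vertex pair contributes to the distance exactly when its vertices lie in adjacent pieces. Each vertex of $X$ belongs to $|C|+|F|-2|X|$ such pairs. Hence

$$\mathrm{dist}(\mathcal C,\mathcal F)=\sum_{\{X,Y\}\text{ adjacent}}|X||Y| \tag{1}$$

$$=\sum_X\omega(X),\quad\text{where }\omega(X)=\tfrac12|X|\big(|C|+|F|-2|X|\big) \tag{2}$$

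$$=\tfrac12\sum_C|C|^2+\tfrac12\sum_F|F|^2-\sum_X|X|^2. \tag{3}$$

**Definition 2.1.** A *skeleton* is a family of disjoint, possibly empty sets $G_j\subseteq V$ with integer heights $h_j\ge1$, such that $\nu(G_j)\le h_j\mathbf p$ and $\sum_jh_j\le N$. Its *gain* is
$$\sum_j\Big(\sum_{C\in\mathcal C}|C\cap G_j|^2-\phi(h_j)\Big),\qquad\text{where }\phi(h)=\tfrac12P^2h(h-1).$$

Put $D_0=\frac12\sum_C|C|^2+\frac12nP$.

**Lemma 2.2.** *A fair clustering $\mathcal F$ is a skeleton of gain $D_0-\mathrm{dist}(\mathcal C,\mathcal F)$. Conversely, any skeleton of gain $g$ can be turned in polynomial time into a fair clustering at distance at most $D_0-g$ from $\mathcal C$.*

*Proof.* For a fair clustering, $\frac12\sum_F|F|^2=\sum_F\phi(h(F))+\frac12nP$. So the first statement follows from (3).

Given a skeleton, add empty sets of height $1$ until the heights sum to $N$. Since $\phi(1)=0$, the gain is unchanged. For each color $i$, the number of unplaced vertices is now exactly $\sum_j(h_jp_i-\nu_i(G_j))$. Distribute them arbitrarily so that $\nu(G_j)=h_j\mathbf p$ for every $j$. The result is a fair clustering, and the gain has not decreased. ∎

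Throughout, $\mathcal F^*$ denotes a closest fair clustering to $\mathcal C$. Its gain is $g^*=D_0-\mathrm{OPT}$. By Lemma 2.2, it suffices to find a skeleton of gain at least $g^*-(\alpha-1)\mathrm{OPT}$ to obtain an $\alpha$-close fair clustering.

Suppose we discard some pieces of $\mathcal F^*$, keep the heights, and omit the sets that become empty. What remains is a skeleton of gain at least
$$g^*-\sum_{X\text{ discarded}}|X|^2. \tag{4}$$

Finally, for $C\in\mathcal C$ and an integer $h\ge0$, define
$$\gamma_C(h)=\Big(\sum_i\min\{\nu_i(C),hp_i\}\Big)^2-\phi(h).$$
For $h\geq 1$, this is the largest gain of a single set of height $h$ contained in $C$. Also $\gamma_C(0)=0$.

## 3 Closest Fair Clustering with Arbitrarily Many Colors

In this section we prove Theorem 1.

The deterministic part is short. Scan the pieces of $\mathcal F^*$ by non-increasing size, and keep a piece if it is adjacent to no piece kept earlier. Each discarded piece $X$ is adjacent to a kept piece $Y$ with $|X|^2\le|X||Y|$. These pairs are distinct, so by (1) the discarded squares sum to at most $\mathrm{OPT}$. The kept pieces lie in distinct input clusters and distinct output clusters. By (4), there are therefore integers $h_C\ge0$ with $\sum_Ch_C\le N$ and $\sum_C\gamma_C(h_C)\ge g^*-\mathrm{OPT}$. The knapsack dynamic program finds the best such integers, and Lemma 2.2 gives a $2$-close fair clustering.

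To reach $4/3$, we let the input clusters cooperate in pairs.

### 3.1 Details of the Algorithm

We use the following theorem of Mulmuley, Vazirani and Vazirani. They state it for weights in $\{0,1\}$, and the form below follows by subdividing edges.

**Theorem 3.1 ([MVV87]).** *Given a multigraph with polynomially bounded nonnegative integer edge weights and an integer $W$, a perfect matching of weight exactly $W$ can be found, if one exists, in randomized polynomial time with exponentially small failure probability.*

Let $T$ be a set of one or two input clusters, and let $0\le M\le N$. Define $g(T,M)$ to be the largest gain of a skeleton that has at most six sets, uses only vertices of the clusters in $T$, and has total height at most $M$. This is an integer in $[0,n^2]$.

**Description of the algorithm `pair-and-fill`.**

1. Compute every $g(T,M)$, together with a skeleton attaining it.
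2. Partition $\mathcal C$ into sets $T$ of size at most two, and choose numbers $M_T$ with $\sum_TM_T\le N$, so as to maximize $\sum_Tg(T,M_T)$.
3. Take the union of the corresponding skeletons and complete it by Lemma 2.2.

**Runtime analysis.** In Step 1, enumerate the at most six heights $h_j$. The gain then depends only on the at most twelve numbers $|C\cap G_j|$ with $C\in T$. Process the colors one at a time, storing the set of attainable vectors of these numbers. The possible increments for color $i$ are the nonnegative integer arrays $(x_{Cj})$ with $\sum_jx_{Cj}\le\nu_i(C)$ and $\sum_Cx_{Cj}\le h_jp_i$. There are polynomially many vectors and increments.

In Step 2, build a multigraph with two nodes $C$ and $C'$ for each input cluster. For every $M$, represent $(\{C\},M)$ by an edge $CC'$, and represent $(\{C_1,C_2\},M)$ by an edge $C_1C_2$. The edge representing $(T,M)$ has weight $(n^2+1)g(T,M)+M$. Join any two primed nodes by an edge of weight $0$.

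Every perfect matching describes a partition together with numbers $M_T$, and every such choice arises from a perfect matching. Since $\sum_TM_T\le n^2$, the weight of the matching determines both the total gain and $\sum_TM_T$. Apply Theorem 3.1 to every target weight whose height part is at most $N$, and keep the best matching found.

### 3.2 Approximation Guarantee of `pair-and-fill`

Consider a simple bipartite graph whose two sides are called *inputs* and *outputs*, with edge weights $a_e>0$. Let $Q$ be the sum of $a_ea_f$ over all unordered pairs of adjacent edges.

**Lemma 3.2.** *One can discard edges with $\sum_{e\text{ discarded}}a_e^2\le Q/3$ so that every remaining component has at most two inputs and at most six edges.*

We first deduce the theorem and then prove the lemma.

*Proof of Theorem 1.* Apply Lemma 3.2 to the graph with inputs $\mathcal C$, outputs $\mathcal F^*$, and an edge of weight $|X|$ for each piece $X$. By (1), $Q=\mathrm{OPT}$. By (4), the kept pieces form a skeleton of gain at least $g^*-\mathrm{OPT}/3$. Each component contributes at most six sets, drawn from at most two input clusters, and different components use different input clusters. So Step 2 attains at least this gain, and Lemma 2.2 finishes the proof. ∎

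*Proof of Lemma 3.2.* We first prune the graph. We then construct three valid solutions whose losses sum to at most $Q$.

**Step 1: Pruning.** Order the edges by non-increasing weight, breaking ties arbitrarily. Scan them in this order. Discard $e$ if its earlier, undiscarded neighbors have total weight at least $3a_e$. In that case, $3a_e^2$ is at most the sum of $a_ea_f$ over those neighbors $f$.

No pair is charged twice, and every charged pair contains a discarded edge. It therefore suffices to prove the lemma for the graph that remains. In that graph:

- (a) every edge has at most two earlier neighbors, and so every degree is at most $3$;
- (b) the weights of adjacent edges differ by a factor less than $3$.

**Step 2: Ranks.** Number the edges at an output $F$ as $1,2,3$ in the scanning order, and give their input ends the same numbers. Let their weights be $a\ge b\ge c$, where a missing edge has weight $0$. Call $F$ *narrow* if $2a<3c$.

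The *key* $\kappa(e)$ of an edge is its weight, with one exception: edge $1$ of a narrow output has key $c$. At each input, sort the edges by non-increasing key, breaking ties by the scanning order. The *rank* of an edge is the number of edges before it in this list.

Keys never exceed weights. So if $\kappa(e)=a_e$, only edges that are earlier in the scanning order can precede $e$ in the list. By (a), edge $3$ of an output has rank $0$, edge $2$ has rank $\lambda_2\le1$, and edge $1$ has rank $\lambda_1\le2$.

**Step 3: Budgets.** We distribute $Q$ among the outputs. Each output $F$ receives the terms of the pairs meeting at $F$. Since $(a-b)(b-c)\ge0$, these sum to
$$ab+ac+bc\ge b^2+2ac.$$

Now let $f$ precede $e$ in the list of an input, so that $a_f\ge\kappa(f)\ge\kappa(e)$. Give $a_e\kappa(e)$ to the output of $e$. Give the remainder $a_e(a_f-\kappa(e))\ge0$ to the output of $f$.

If $f$ is edge $1$ of a narrow output, then $\kappa(e)\le c$, and (b) gives $a_e>a/3>a-c$. In this case the remainder is at least $(a-c)^2$. Altogether, the budget of an output with at least two edges is at least:

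- $b^2+2ac+\lambda_1a^2+\lambda_2b^2$, if it is not narrow;
- $(1+\lambda_2)b^2+(2+\lambda_1)ac$, if it is narrow.

A narrow output receives a further $(a-c)^2$ or more if $\lambda_1=0$ and its input $1$ has another edge.

**Step 4: Three options for each output.** An output with a single edge always keeps it. For the other outputs, the *pair option* $ij$ keeps edges $i$ and $j$, and the *single option* $1$ keeps only edge $1$. The options $12$, $13$, $23$ and $1$ lose $c^2$, $b^2$, $a^2$ and $b^2+c^2$, respectively.

We give each output three options, with repetition allowed, whose total loss is within its budget. For each pair option we also name one of its two inputs as its *head*.

If $F$ is not narrow, take $j=\max\{0,2-\lambda_1-\lambda_2\}$ copies of $12$ and $3-j$ copies of $1$. The loss is
$$3c^2+(3-j)b^2\le2ac+(1+\lambda_1+\lambda_2)b^2,$$
which is within budget. At least $j$ of the edges $1,2$ have rank $0$. Take their inputs as the $j$ distinct heads.

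If $F$ is narrow, use the following table.

| $(\lambda_1,\lambda_2)$ | Options | Heads | Loss | Budget at least |
|---|---|---|---|---|
| $(0,0)$, input 1 has degree 1 | $12,\ 12,\ 13$ | $1,2,3$ | $b^2+2c^2$ | $b^2+2ac$ |
| $(0,0)$, otherwise | $12,\ 23,\ 13$ | $1,2,3$ | $a^2+b^2+c^2$ | $b^2+2ac+(a-c)^2$ |
| $(0,1)$ | $12,\ 13,\ 1$ | $1,3$ | $2b^2+2c^2$ | $2b^2+2ac$ |
| $(1,0)$ | $12,\ 23,\ 1$ | $2,3$ | $a^2+b^2+2c^2$ | $b^2+3ac$ |
| $(1,1)$ | $13,\ 1,\ 1$ | $3$ | $3b^2+2c^2$ | $2b^2+3ac$ |
| $(2,0)$ | $23,\ 23,\ 1$ | $2,3$ | $2a^2+b^2+c^2$ | $b^2+4ac$ |
| $(2,1)$ | $1,\ 1,\ 1$ | none | $3b^2+3c^2$ | $2b^2+4ac$ |

Every row is within budget. This follows from $c\le b\le a$ and the inequalities $a^2+2c^2\le3ac$ and $2a^2+c^2\le4ac$, both valid for $c\le a\le3c/2$.

**Step 5: Coloring the options.** Form a multigraph $H$ on the inputs, with one edge for each pair option. An edge of rank $\lambda$ occurs in at most $2-\lambda$ pair options. The only exception is edge $1$ in the first row of the table, which occurs three times but is the only edge at its input. Hence $H$ has maximum degree at most $3$.

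The heads named by an output are distinct, and each is joined to that output by an edge of rank $0$. An input has at most one edge of rank $0$, so all edges of $H$ have distinct heads. Each component of $H$ thus has no more edges than nodes. It contains at most one cycle, possibly of length two.

It follows that $H$ has a proper edge coloring with three colors. Color the cycle of a component first, if there is one. Then color the remaining edges moving outward, so that each has at most two colored neighbors when it is reached.

Any two pair options of one output share an input, so they receive different colors. Give the unused colors to the single options of that output. Each color now selects one option at every output, and the selected pair options form a matching on the inputs. So the kept edges form components with at most two inputs, and by (a) with at most six edges. The losses of the three colors sum to at most $Q$, and one of them is at most $Q/3$. ∎

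The constant in Lemma 3.2 is best possible, as shown by one output with three edges of equal weight.

## 4 Closest Fair Clustering with Few Colors

In this section we prove Theorem 2. Put $r=\lceil12/\varepsilon\rceil$, $\delta=1/r$ and $R=r^{r^2}$.

### 4.1 Details of the Algorithm

**Bands and types.** For an *offset* $o\in\{0,\dots,r^2-1\}$, the *bands* are the intervals $[s,sR)$ with $s=r^oR^j$ and $j\in\mathbb Z$. A cluster belongs to the band containing its size. Fix a band $[s,sR)$ and put
$$u=\max\{1,\lfloor\delta^3s/k\rfloor\}.$$
A *type* is a vector $\sigma$ of nonnegative multiples of $u$ whose coordinate sum $|\sigma|$ is less than $sR$. The type of a set $X$ is obtained by rounding each coordinate of $\nu(X)$ down to a multiple of $u$. This lowers the coordinate sum by at most $k(u-1)\le\delta^3s$.

A *pattern* $\pi$ is a nonempty multiset of at most $r$ nonzero types. Let $\Sigma\pi$ be the sum of its members, and let $m_\pi(\sigma)$ be the multiplicity of $\sigma$ in it. Let $h(\pi)$ be the least integer $h$ with $\Sigma\pi\le h\mathbf p$.

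**Plans.** A *plan* for the band consists of:

- a nonnegative integer $x_{\tau,\pi}$ for each type $\tau$ and pattern $\pi$ with $\Sigma\pi\le\tau$;
- a nonnegative integer $y_\pi$ for each pattern $\pi$;
- for each type $\tau$, a choice of $\sum_\pi x_{\tau,\pi}$ *reserved* input clusters of type $\tau$ in the band;
- an integer $h_C\ge0$ for every unreserved input cluster $C$ in the band.

The *supply* and *demand* of a type $\sigma$ are
$$S_\sigma=\sum_{\tau,\pi}x_{\tau,\pi}m_\pi(\sigma),\qquad D_\sigma=\sum_\pi y_\pi m_\pi(\sigma).$$
The *height* of the plan is $\sum_\pi y_\pi h(\pi)+\sum_Ch_C$. Its *value* is
$$\sum_\sigma|\sigma|^2\min\{S_\sigma,D_\sigma\}-\sum_\pi y_\pi\,\phi(h(\pi))+\sum_C\gamma_C(h_C).$$

**Lemma 4.1.** *Plans for the bands of one offset, with total height at most $N$, yield a skeleton whose gain is at least their total value.*

*Proof.* Work in one band at a time. Assign the pattern $\pi$ to $x_{\tau,\pi}$ of the reserved clusters of type $\tau$. From each such cluster, cut disjoint parts whose count vectors are the members of $\pi$. This is possible because $\Sigma\pi\le\tau$.

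Open $y_\pi$ sets of height $h(\pi)$, each with one slot for every member of $\pi$. For each $\sigma$, put $\min\{S_\sigma,D_\sigma\}$ parts with count vector $\sigma$ into slots for $\sigma$. All capacities are respected. If two parts of one input cluster land in the same set, the gain only increases.

Finally, for each unreserved $C$ with $h_C\ge1$, open a set attaining $\gamma_C(h_C)$. ∎

Call a plan *rounded* if all its counts $x_{\tau,\pi}$ and $y_\pi$ lie in
$$\Lambda=\{0\}\cup\big\{\lceil(1+\delta^2)^i\rceil : i\ge0\big\}\cap[0,n],$$
where the intersection applies to the whole union. Every integer $z\in[0,n]$ can be rounded down to a member of $\Lambda$ that is at least $(1-\delta^2)z$.

**Description of the algorithm `round-and-fill`.** For each offset, find rounded plans of maximum total value subject to total height at most $N$. Take the best offset, and apply Lemmas 4.1 and 2.2.

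**Runtime analysis.** Put $L=2r^3R$. Since $u\ge\delta^3s/(2k)$, a type has coordinate sum at most $Lk\cdot u$. The number of types in a band is therefore at most
$$\binom{(L+1)k}{k}\le\big(e(L+1)\big)^k=2^{O(kr^2\log r)}.$$
So a plan has $\Gamma=2^{O(kr^3\log r)}$ counts. We have $|\Lambda|=O(r^2\ln 2n)$ and $(\ln2n)^\Gamma\le\Gamma!\cdot2n$. The number of choices for the counts is thus at most $(O(r^2\Gamma))^\Gamma\cdot n$, and we enumerate them all.

Fix the counts. Scan the input clusters of a type $\tau$. For each number of reserved clusters and each total height, store the best value of $\sum\gamma_C(h_C)$. Then combine the types by a knapsack dynamic program on the total height.

This gives the best rounded plan of each height in each band. One more knapsack computation combines the at most $n$ bands that contain input clusters. The total time is $2^{2^{O(kr^3\log r)}}n^{O(1)}$.

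### 4.2 Approximation Guarantee of `round-and-fill`

**Lemma 4.2.** *For some offset, there are rounded plans with total height at most $N$ and total value at least $g^*-12\delta\,\mathrm{OPT}$.*

*Proof.* For a piece $X=C\cap F$ of $\mathcal F^*$, put $\mu(X)=\max\{|C|,|F|\}$. Call $X$

- *light* if $|X|\le\delta\mu(X)$;
- *dominant* if $|X|\ge(1-\delta)\mu(X)$;
- *medium* otherwise.

We have $\omega(X)\ge\frac12|X|(\mu(X)-|X|)$. The difference $\mu(X)-|X|$ is at least $|X|/(2\delta)$ for a light piece, and at least $\delta|X|$ for a medium piece. By (2),
$$\sum_{X\text{ light}}|X|^2\le4\delta\,\mathrm{OPT},\qquad\sum_{X\text{ medium}}|X|^2\le\frac2\delta\,\mathrm{OPT}. \tag{5}$$
Every piece adjacent to a dominant piece is light. Every cluster contains fewer than $r$ medium pieces. We now modify $\mathcal F^*$ in four steps.

*Discarding light pieces.* By (5), this loses at most $4\delta\,\mathrm{OPT}$.

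*Choosing the offset.* The two clusters containing a medium piece have sizes in ratio less than $r$. They therefore lie in different bands for at most one of the $r^2$ offsets. By averaging and (5), for some offset the medium pieces separated in this way have squared sizes summing to at most $2\delta\,\mathrm{OPT}$. Fix that offset and discard these pieces.

*Rounding sizes.* A remaining medium piece $X$ has both of its clusters in one band $[s,sR)$, so $|X|>\delta s$. Its type $\sigma$ in this band satisfies $|\sigma|\ge(1-\delta^2)|X|$. By (5), replacing $|X|^2$ with $|\sigma|^2$ for all these pieces loses at most $2\delta^2\cdot(2/\delta)\mathrm{OPT}=4\delta\,\mathrm{OPT}$.

We can now read off the plans. In any cluster that still contains medium pieces, their types form a pattern $\pi$.

- If the cluster is an input cluster $C$ of type $\tau$, then $\Sigma\pi\le\nu(C)$. The coordinates of $\Sigma\pi$ are multiples of $u$, so $\Sigma\pi\le\tau$. Reserve $C$ and count it in $x_{\tau,\pi}$.
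- If the cluster is $F\in\mathcal F^*$, then $h(\pi)\le h(F)$. Count it in $y_\pi$.

Both $S_\sigma$ and $D_\sigma$ equal the number of remaining medium pieces of type $\sigma$ in the band.

For each dominant piece $X=C\cap F$, neither $C$ nor $F$ has been used so far. Set $h_C=h(F)$, so that $\gamma_C(h_C)\ge|X|^2-\phi(h(F))$. Set $h_C=0$ for every other unreserved cluster.

Each cluster of $\mathcal F^*$ is used at most once, and with at most its own height. Since $\phi$ is nonnegative and nondecreasing on the nonnegative integers, the plans have total height at most $N$ and total value at least $g^*-10\delta\,\mathrm{OPT}$.

*Rounding counts.* Round all counts down to $\Lambda$, and set $h_C=0$ for the clusters that cease to be reserved. The heights and the subtracted terms do not increase. Every supply and every demand keeps at least a $(1-\delta^2)$-fraction of its value. By (5), the loss is at most $\delta^2\cdot(2/\delta)\mathrm{OPT}=2\delta\,\mathrm{OPT}$. ∎

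*Proof of Theorem 2.* By Lemmas 4.2, 4.1 and 2.2, the output is fair and lies at distance at most $(1+12\delta)\mathrm{OPT}\le(1+\varepsilon)\mathrm{OPT}$ from $\mathcal C$. The running time was bounded in Section 4.1. ∎

## 5 Hardness of Approximating Closest Fair Clustering

In this section we prove Theorem 3. An instance of 3-Dimensional Matching consists of disjoint sets $A_1,A_2,A_3$ of size $q$ and a set of triples in $A_1\times A_2\times A_3$. A *matching* is a set of pairwise disjoint triples.

**Theorem 5.1 ([Pet94]).** *There are constants $B$ and $\eta>0$ such that, for instances in which every element lies in at most $B$ triples, it is NP-hard to distinguish the following cases.*

- *YES: there is a matching of size $q$.*
- *NO: every matching has size at most $(1-\eta)q$.*

We may assume that $q\ge2$ and that every element $e$ lies in $\deg(e)\ge1$ triples. Let $t\le Bq$ be the number of triples.

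**The colors.** Put $s=16\lceil\log_2q\rceil$. A Hamming ball of radius $s/8$ in $\{0,1\}^{s/2}$ has at most $2^{7s/16}$ points. So the greedy Gilbert–Varshamov procedure finds, in polynomial time, $q$ words of length $s/2$ at pairwise distance at least $s/8$. Append $s/2$ zeros to each word. For each $i$, assign these words bijectively to the elements $e\in A_i$, and write $z(e)$ for the word of $e$.

For $i\in\{1,2,3\}$, take a block $K_i=\{i\}\times[s]\times\{0,1\}$ of colors, and a block $L_i$ of $2s$ further colors. Indices $i$ are read modulo $3$. Thus $k=12s$. Put $w=3s=k/4$.

For $e\in A_i$, let $Z(e)=\{(i,j,z(e)_j):j\in[s]\}$ and $\bar Z(e)=K_i\setminus Z(e)$. For all $e,e'\in A_i$ we have
$$|Z(e)\cap Z(e')|\ge\frac s2,\qquad|\bar Z(e)\cap\bar Z(e')|\ge\frac s2,\qquad|Z(e)\cap\bar Z(e')|\ge\frac s8\ \text{ if }e\ne e'. \tag{6}$$

**The input clustering.** We create the following input clusters, called *items*. Each has exactly one vertex of every listed color.

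- For each triple $(e_1,e_2,e_3)$, a *triple item* with colors $\bar Z(e_1)\cup\bar Z(e_2)\cup\bar Z(e_3)$.
- For each $e\in A_i$, one *actual item* of side $i$ with colors $Z(e)\cup L_i$.
- For each $e\in A_i$, $\deg(e)-1$ *dummy items* of side $i$ with colors $Z(e)\cup L_{i+1}$.

There are $4t$ items, each of size $w$, and every color occurs $t$ times in them. We also allow any number of *padding* input clusters, each with one vertex of every color. Hence $\mathbf p=(1,\dots,1)$, and every fair cluster has size a multiple of $k=4w$.

Let $\mathcal F$ be fair. By (2), a vertex in $C\cap F$ contributes $\frac12(|C|+|F|)-|C\cap F|$ to the distance. For an item vertex, this equals
$$\tfrac32w+\tfrac12(|F|-4w)+(w-|C\cap F|).$$
Define the *excess* of an item vertex as its contribution minus $3w/2$. Define the excess of a padding vertex as its whole contribution. Excesses are nonnegative, and
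$$\mathrm{dist}(\mathcal C,\mathcal F)=6tw^2+\text{total excess}. \tag{7}$$

**Lemma 5.2.** *In the YES case, $\mathrm{OPT}=6tw^2$.*

*Proof.* Fix a matching of size $q$. Merge the item of each matched triple with the actual items of its three elements. Merge the item of each unmatched triple with one dummy item for each of its elements. This uses every item exactly once, since each element $e$ lies in $\deg(e)-1$ unmatched triples.

Each merged cluster contains every color once. Leave the padding clusters unchanged. All excesses are zero, so (7) gives the claim. ∎

**Lemma 5.3.** *In the NO case, $\mathrm{OPT}\ge\big(1+\frac{\eta}{576B}\big)\,6tw^2$.*

*Proof.* Let $\mathcal F$ be fair, and put $\beta=1/48$. Say that $F\in\mathcal F$ *hosts* an item $C$ if $|F|=k$ and $|C\cap F|>(1-\beta)w$. In that case, call the vertices of $C\cap F$ *good*. All other item vertices are *bad*. Padding vertices that lie in a host are also *bad*.

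Every bad vertex has excess at least $\beta w$. For an item vertex, either $|F|\ge8w$ or $|C\cap F|\le(1-\beta)w$. For a padding vertex in a host, we have $|C|=|F|=k$ and $|C\cap F|\le k-(1-\beta)w$.

A host has only one vertex of each color. So for every color shared by two items that it hosts, one of the two vertices lies outside the host. Hence two such items share fewer than $2\beta w=s/8$ colors. By (6), a cluster hosts at most one triple item and at most one item of each side. Call it *full* if it hosts four items.

In a full cluster, (6) forces the three side items to belong to the three elements of its triple. Moreover, if the item of side $i$ is a dummy, then so is the item of side $i+1$, since otherwise both would contain $L_{i+1}$. So the three side items are all actual or all dummy.

Each element has only one actual item. The full clusters with actual items therefore define a matching. Consequently, at least $\eta q$ actual items of side $1$ have no full host.

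We associate at least $w$ bad vertices with each of these items.

- If the item has no host, take its own $w$ vertices.
- Otherwise, its host has at most $3w$ good vertices. Take the remaining vertices of the host, which are all bad.

Distinct items of side $1$ have distinct hosts, so every vertex is taken at most twice. There are thus at least $\eta qw/2$ bad vertices. The total excess is at least $\eta qw^2/96\ge\eta tw^2/(96B)$, and (7) gives the claim. ∎

*Proof of Theorem 3.* Put $\varepsilon_0=\eta/(600B)$. By Lemmas 5.2 and 5.3, a $(1+\varepsilon_0)$-close fair clustering distinguishes the two cases of Theorem 5.1, for any amount of padding.

Without padding, the reduction runs in polynomial time and $k=O(\log q)=O(\log n)$. This proves part 1.

Now start from a 3SAT formula on $n_0$ variables, and compose our reduction with the polynomial-time reduction behind Theorem 5.1. Then $q\le n_0^{O(1)}$, so $k\le K_0\log n_0$ for a constant $K_0$. An algorithm running in time $2^{2^{o(k)}}n^{O(1)}$ would decide the formula in time $2^{n_0^{o(1)}}$. This proves part 2.

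For part 3, add padding until $n\ge2^{\sqrt{n_0}}$. Then $k\le2K_0\log\log n$. A polynomial-time algorithm would decide the formula in time $2^{O(\sqrt{n_0})}$, contradicting ETH. ∎

## 6 Implications to Fair Correlation and Fair Consensus Clustering

In *correlation clustering with probability constraints*, every vertex pair has nonnegative weights $w^+$ and $w^-$ with sum $1$. A clustering pays $w^+$ for each pair it separates and $w^-$ for each pair it keeps together. The problem is *unweighted* if all weights lie in $\{0,1\}$.

In *consensus clustering*, we are given clusterings $\mathcal C_1,\dots,\mathcal C_m$ and an exponent $\ell\ge1$. We minimize $\big(\sum_j\mathrm{dist}(\mathcal C_j,\mathcal F)^\ell\big)^{1/\ell}$. The fair version of each problem requires the output to be fair.

We use two reductions [Cha26, Theorems 2 and 3].

- Applying an $\alpha$-close algorithm to a $\rho$-approximate unconstrained correlation clustering gives an $(\alpha+\rho+\alpha\rho)$-approximate fair correlation clustering.
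- Applying it to each $\mathcal C_j$ and returning the best result gives an $(\alpha+2)$-approximate fair consensus clustering.

Substituting Theorems 1 and 2 gives the following.

**Corollary 6.1.** *Given a polynomial-time $\rho$-approximation for correlation clustering, the fair version can be approximated within $(4+7\rho)/3$ in randomized polynomial time, for any number of colors. For $k=o(\log\log n)$ and any fixed $\varepsilon>0$, the factor is $1+2\rho+\varepsilon$. This holds both for unweighted instances and under probability constraints.*

For unweighted instances, the value $\rho=1.387$ of García-Soriano and Schohn [GS26] gives the factors $4.57$ and $3.78$. Any further improvement of $\rho$, such as that of the recent preprint [CC26], carries over directly.

**Corollary 6.2.** *Fair consensus clustering has a randomized polynomial-time $10/3$-approximation for any number of colors. For $k=o(\log\log n)$ and any fixed $\varepsilon>0$, it has a deterministic polynomial-time $(3+\varepsilon)$-approximation.*

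## 7 Open Problems

For unbounded $k$, our results place the best polynomial-time factor between $1+\varepsilon_0$ and $4/3$. Lemma 3.2 is tight, so improving the upper bound by this method requires components with three or more input clusters.

**Question 7.1.** What is the optimal approximation factor for closest fair clustering when the number of colors is unbounded?

Our only use of randomness is the exact matching step in Section 3.1.

**Question 7.2.** Can the factor $4/3$ be achieved deterministically, or in near-linear time?
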